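\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\TV}{\textnormal{\tiny TV}}
\newcommand{\Fc}{\mathcal{F}_c}
\newcommand{\FP}{\mathcal{F}^{\mathcal{P}}_c}

\begin{document}

\title[Cutoffs for product chains via the worst coordinate]{Cutoffs for product chains via the worst coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short and self-contained proof of the theorem of Chen and Kumagai that compares the cutoff of a family of Markov chains with the cutoff of its weighted products. The proof rests on one inequality, which bounds the total variation of a product chain from both sides by functions of the largest coordinate distance. Both halves of the theorem follow from it, in the total variation and the Hellinger distance at once, and under a weaker hypothesis. Two-state chains show that this hypothesis cannot be relaxed for monotone mixing times.
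\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible stochastic matrix $K$ on a countable set $\mathcal{X}$ with stationary distribution $\pi$. The continuous time chain associated with $(\mathcal{X},K,\pi)$ has transition matrices $H_t=e^{-t(I-K)}$. For probabilities $\mu,\nu$ on $\mathcal{X}$, the total variation and the Hellinger distance are given by
\begin{align*}
 \|\mu-\nu\|_{\TV}&=\frac12\sum_y|\mu(y)-\nu(y)|=1-\sum_y\mu(y)\wedge\nu(y),\\
 \|\mu-\nu\|_H^2&=\frac12\sum_y\left(\sqrt{\mu(y)}-\sqrt{\nu(y)}\right)^2=1-\sum_y\sqrt{\mu(y)\nu(y)}.
\end{align*}
For $*\in\{\textnormal{TV},H\}$, the maximum distance of the chain and its mixing time are
\[
 d_*(t)=\sup_{x\in\mathcal{X}}\|H_t(x,\cdot)-\pi\|_*,\qquad T_*(\epsilon)=\inf\{t\ge 0\,|\,d_*(t)\le\epsilon\}.
\]

We say that a sequence of functions $\phi_n:[0,\infty)\ra[0,1]$ has a cutoff with cutoff time $t_n>0$ if
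\[
 \lim_{n\ra\infty}\phi_n(ct_n)=\begin{cases}1&\text{for }0<c<1,\\0&\text{for }c>1.\end{cases}
\]
When the functions are non-increasing, any sequence asymptotic to $t_n$ is again a cutoff time. Let $\mathcal{F}=(\mathcal{X}_n,K_n,\pi_n)_{n=1}^\infty$ be a family of chains as above and let $\Fc$ be its continuous time version, with transition matrices $H_{n,t}$, distances $d_{n,*}$ and mixing times $T_{n,*}$. A cutoff of $\Fc$ in the distance $*$ means a cutoff of $(d_{n,*})_{n=1}^\infty$. A subfamily is obtained by restricting $n$ to an increasing sequence.

To define the products, fix positive weights $\mathcal{P}=(p_n)_{n=1}^\infty$ and put $q_n=p_1+\cdots+p_n$. The $n$th product chain lives on $\mathcal{X}_1\times\cdots\times\mathcal{X}_n$. At each step it picks coordinate $i$ with probability $p_i/q_n$ and moves it by $K_i$, and its stationary distribution is $\nu_n=\pi_1\times\cdots\times\pi_n$. Let $\FP$ be the family of the associated continuous time chains. In continuous time the coordinates move independently, so the transition matrix of the $n$th chain in $\FP$ at time $q_nt$ is
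\begin{equation}\label{eq-tensor}
 H_{1,p_1t}\otimes\cdots\otimes H_{n,p_nt}.
\end{equation}

General accounts of cutoffs can be found in \cite{D96,LPW09}. Products of identical chains were studied by Ycart \cite{Y99}, and products of exponentially converging processes by Barrera, Lachaud and Ycart \cite{BLY06}, while Lacoin \cite{L15} constructed product chains without cutoff. Chen and Kumagai \cite{CK18} showed that the cutoffs of $\Fc$ and $\FP$ are unrelated in general, and that they are linked when the weighted mixing times grow fast enough. Their main theorem reads as follows. (We number the results of \cite{CK18} as in its arXiv version.)

\begin{thm}[{\cite[Theorem 1.3]{CK18}}]\label{t-CK}
Fix $*\in\{\textnormal{TV},H\}$ and a sequence $\epsilon_n$ with $\inf_n\epsilon_n>0$, such that $\sup_n\epsilon_n<1/2$ if $*=\textnormal{TV}$ and $\sup_n\epsilon_n<1/4$ if $*=H$. Suppose that $D_n:=\log(T_{n,*}(\epsilon_n)/p_n)$ can be written as $A_nn+B_n+C_n$, where:
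\begin{itemize}
\item[(I)] $A_n$ is positive and nondecreasing, or $\sup_nn|A_n-A|<\infty$ for some $A>0$;
\item[(II)] $B_n$ is nondecreasing, $\sup_n|C_n|<\infty$ and $D_n$ is eventually nondecreasing.
\end{itemize}
Then the following hold in the distance $*$.
\begin{itemize}
\item[(1)] A cutoff of $\Fc$ with cutoff time $t_n$ implies a cutoff of $\FP$ with cutoff time $q_nt_n/p_n$.
\item[(2)] If every subfamily of $\Fc$ fails to have a cutoff, then so does $\FP$.
\end{itemize}
\end{thm}

The only proof known to us is the original one. It reduces Theorem \ref{t-CK}, through \cite[Theorem 4.6 and Proposition 4.5]{CK18}, to a theorem on triangular arrays \cite[Theorem 4.3]{CK18}. There each product is split into its last $m$ coordinates and a remainder. The remainder is controlled by an iterated limit in $n$ and $m$, and a further lemma locates the slowest coordinates. For the Hellinger distance the argument is repeated, using a submultiplicativity estimate from \cite{CK19}.

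We replace these steps with one inequality, valid for each fixed $n$. Put all chains on the clock of (\ref{eq-tensor}) by setting
\[
 f_i(t)=d_{i,\TV}(p_it),\qquad M_n(t)=\max_{1\le i\le n}f_i(t),
\]
and let $g_n(t)$ be the maximum total variation of the $n$th chain in $\FP$ at time $q_nt$.

\begin{prop}\label{p-key}
Let $\theta\in(0,1)$ and $\tau_1,\dots,\tau_n>0$ be such that $2f_i(t)\le\theta$ whenever $t>\tau_i$. Then, for all $t>0$,
\begin{equation}\label{eq-key}
 M_n(t)\le g_n(t)\le 1-\left(1-\sqrt{M_n(t)}\right)^{\kappa_n(t)},\qquad
 \kappa_n(t):=\frac{\tau_1+\cdots+\tau_n}{(1-\sqrt{\theta})\,t}.
\end{equation}
\end{prop}

For products of bounded dimension, the cutoff can be read off from the largest coordinate distance \cite[Theorem 4.1 and Remarks 4.1--4.2]{CK18}. In (\ref{eq-key}), $\kappa_n(t)$ takes the place of the dimension: as long as it stays bounded, $g_n$ and $M_n$ approach $0$ together and approach $1$ together. This leads to the following theorem, which contains Theorem \ref{t-CK}.

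\begin{thm}\label{t-main}
Let $*$ and $\epsilon_n$ be as in Theorem \ref{t-CK}, and set
\[
 \tau_n=\frac{T_{n,*}(\epsilon_n)}{p_n},\qquad s_n=\max_{1\le i\le n}\tau_i.
\]
In place of \textnormal{(I)} and \textnormal{(II)}, assume that $0<\tau_n<\infty$ and
\begin{equation}\label{eq-hyp}
 s_n\ra\infty,\qquad \tau_1+\cdots+\tau_n=O(s_n).
\end{equation}
Then the following hold in both distances.
\begin{itemize}
\item[(1)] If $\Fc$ has a cutoff with cutoff time $t_n$, then $t_n/p_n\sim\tau_n$ and $\FP$ has a cutoff with cutoff time $q_ns_n$.
\item[(2)] If some subfamily of $\FP$ has a cutoff, then some subfamily of $\Fc$ has a cutoff.
\end{itemize}
\end{thm}

Several ingredients below are not ours. The comparison of the two distances \cite{Sh96}, the submultiplicativity of the total variation \cite{LPW09} and the product bound (\ref{eq-prod}) are classical, and all three are used in \cite{CK18}. We include their short proofs. (See \cite{K24,AKVZ26} for recent estimates on the total variation between product measures.) The equivalence of cutoffs in the two distances, the diagonal choice of a subfamily in part (2), and the linear lower bound on $D_n-D_i$ also come from \cite{CK18}. What we add is the inequality (\ref{eq-key}), the resulting reduction to $M_n$, and the observation that the Hellinger case needs no argument of its own.

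The article is arranged as follows. Section \ref{s-dist} proves Proposition \ref{p-key}, and Section \ref{s-cut} proves Theorems \ref{t-main} and \ref{t-CK}. Section \ref{s-ex}, which is not needed for these proofs, gives two consequences and an example on the sharpness of (\ref{eq-hyp}).

Throughout, $x\wedge y=\min\{x,y\}$ and $x\vee y=\max\{x,y\}$. For positive sequences, $a_n=O(b_n)$ means $\sup_na_n/b_n<\infty$ and $a_n\sim b_n$ means $a_n/b_n\ra1$.

\section{Bounds on distances}\label{s-dist}

In this section, we recall two facts about a single chain and then prove (\ref{eq-key}).

\subsection{Distances of a single chain}

\begin{lem}\label{l-comp}
One has $d_H^2\le d_{\TV}\le d_H\sqrt{2-d_H^2}$. In particular, a family has the same cutoffs, with the same cutoff times, in both distances.
\end{lem}

\begin{proof}
Let $h=\|\mu-\nu\|_H$. The bound $\mu\wedge\nu\le\sqrt{\mu\nu}$ gives $h^2\le\|\mu-\nu\|_{\TV}$. The Cauchy--Schwarz inequality, applied to $|\mu-\nu|=|\sqrt\mu-\sqrt\nu|(\sqrt\mu+\sqrt\nu)$, gives $\|\mu-\nu\|_{\TV}\le h\sqrt{2-h^2}$. Both $h^2$ and $h\sqrt{2-h^2}$ are increasing homeomorphisms of $[0,1]$. Hence the inequalities pass to the maximum distances, and one distance tends to $0$ (resp. $1$) exactly when the other does.
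\end{proof}

\begin{lem}\label{l-decay}
The function $d_{\TV}$ is non-increasing. If $\theta\in(0,1)$, $\tau>0$ and $2d_{\TV}(t)\le\theta$ for all $t>\tau$, then
\[
 \sqrt{d_{\TV}(t)}\le\frac{\tau}{(1-\sqrt\theta)\,t},\quad\forall t>0.
\]
\end{lem}

\begin{proof}
Let $\Pi(x,y)=\pi(y)$. In the operator norm $\|Q\|=\sup_x\sum_y|Q(x,y)|$, one has $2d_{\TV}(t)=\|H_t-\Pi\|$. The identities
\[
 H_{s+t}-\Pi=H_s(H_t-\Pi)=(H_s-\Pi)(H_t-\Pi)
\]
show that $2d_{\TV}$ is non-increasing and submultiplicative. Let $k\ge0$ be the integer with $k\tau<t\le(k+1)\tau$. Then $d_{\TV}(t)\le\theta^k$. This is trivial for $k=0$, and otherwise $2d_{\TV}(t)\le(2d_{\TV}(t/k))^k\le\theta^k$. Therefore
\[
 \frac t\tau\sqrt{d_{\TV}(t)}\le(k+1)\theta^{k/2}\le\sum_{j=0}^k\theta^{j/2}\le\frac1{1-\sqrt\theta}.\qedhere
\]
\end{proof}

\subsection{Distances of a product chain}

\begin{proof}[Proof of Proposition \ref{p-key}]
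Fix $t>0$ and omit it from $f_i$, $M_n$ and $g_n$. By (\ref{eq-tensor}), the product chain started at $(x_1,\dots,x_n)$ has law $\mu=\mu_1\times\cdots\times\mu_n$ at time $q_nt$, where $\mu_i=H_{i,p_it}(x_i,\cdot)$. Passing to a marginal does not increase the total variation, so $M_n\le g_n$. In the other direction,
\begin{equation}\label{eq-prod}
 1-\|\mu-\nu_n\|_{\TV}=\sum_y\mu(y)\wedge\nu_n(y)\ge\sum_y\prod_{i=1}^n\big(\mu_i(y_i)\wedge\pi_i(y_i)\big)\ge\prod_{i=1}^n(1-f_i).
\end{equation}
We may assume $M_n<1$, as the upper bound is trivial otherwise. By Bernoulli's inequality, $1-au\ge(1-u)^a$ for $a,u\in[0,1)$, we have
\[
 1-f_i\ge1-\sqrt{f_i}\sqrt{M_n}\ge\left(1-\sqrt{M_n}\right)^{\sqrt{f_i}}.
\]
Multiply over $i$ and note that $\sum_{i=1}^n\sqrt{f_i}\le\kappa_n(t)$, by Lemma \ref{l-decay} with $\tau=p_i\tau_i$. As the starting point is arbitrary, this gives $1-g_n\ge(1-\sqrt{M_n})^{\kappa_n(t)}$.
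\end{proof}

\section{Cutoffs for weighted products}\label{s-cut}

In this section, we work in the setting of Theorem \ref{t-main}. By Lemma \ref{l-comp}, it suffices to consider cutoffs in the total variation. Thus a cutoff of $\Fc$ with cutoff time $t_n$ is a cutoff of $(f_n)$ with cutoff time $t_n/p_n$, and a cutoff of $\FP$ with cutoff time $q_nv_n$ is a cutoff of $(g_n)$ with cutoff time $v_n$.

Let $\eta=\inf_n\epsilon_n^2>0$. Let $\theta=2\sup_n\epsilon_n$ if $*=\textnormal{TV}$ and $\theta=2\sqrt2\sup_n\epsilon_n$ if $*=H$, so that $\theta<1$ in both cases. If $t<\tau_i$, then $d_{i,*}(p_it)>\epsilon_i$. If $t>\tau_i$, then $d_{i,*}(p_it')\le\epsilon_i$ for some $t'<t$. Since $d_H^2\le d_{\TV}\le\sqrt2\,d_H$ and $f_i$ is non-increasing, we obtain
\begin{equation}\label{eq-level}
 f_i(t)>\eta\quad\text{for }t<\tau_i,\qquad 2f_i(t)\le\theta\quad\text{for }t>\tau_i.
\end{equation}
The choice of $*$ plays no further role. By (\ref{eq-level}), Proposition \ref{p-key} applies, and by Lemma \ref{l-decay} each $f_i$ vanishes at infinity.

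\subsection{Reduction to the worst coordinate}

\begin{lem}\label{l-red}
Assume \textnormal{(\ref{eq-hyp})} and let $v_n>0$. Along any increasing sequence of indices, $(g_n)$ has a cutoff with cutoff time $v_n$ if and only if $(M_n)$ does. In that case, $2v_n\ge s_n$ for $n$ large enough.
\end{lem}

\begin{proof}
Since $M_n\le g_n$, either cutoff gives $M_n(2v_n)\ra0$. But $M_n>\eta$ on $[0,s_n)$ by (\ref{eq-level}), so eventually $2v_n\ge s_n$. Fix $c>0$. By (\ref{eq-hyp}), $\kappa_n(cv_n)$ is bounded by some constant $L$, and (\ref{eq-key}) yields
\[
 M_n(cv_n)\le g_n(cv_n)\le1-\left(1-\sqrt{M_n(cv_n)}\right)^L.
\]
Hence $g_n(cv_n)$ tends to $0$ (resp. $1$) if and only if $M_n(cv_n)$ does.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t-main}]
For (1), put $u_n=t_n/p_n$. For $c>1$ one has $f_n(u_n/c)\ra1$ and $f_n(cu_n)\ra0$, so (\ref{eq-level}) forces $u_n/c\le\tau_n\le cu_n$ for large $n$. Thus $u_n\sim\tau_n$, and $\tau_n$ is a cutoff time for $(f_n)$. By Lemma \ref{l-red}, it remains to check that $(M_n)$ has a cutoff with cutoff time $s_n$. Write $s_n=\tau_{i_n}$ with $i_n\le n$, and note that $i_n\ra\infty$ because $s_n\ra\infty$. For $0<c<1$,
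\[
 M_n(cs_n)\ge f_{i_n}(c\tau_{i_n})\ra1.
\]
For $c>1$ and any $N\ge1$,
\[
 M_n(cs_n)\le M_N(cs_n)\vee\sup_{i>N}f_i(c\tau_i).
\]
The first term tends to $0$ as $n\ra\infty$ and the second as $N\ra\infty$. Hence $M_n(cs_n)\ra0$.

For (2), Lemma \ref{l-red} provides a sequence of indices along which $(M_n)$ has a cutoff with cutoff time $v_n\ra\infty$. Set $\xi_1=1$ and $u_1=1$. Given $\xi_{k-1}$ with $k\ge2$, take an index $n$ of this sequence so large that
\[
 M_n\big((1-\tfrac1k)v_n\big)>1-\tfrac1k,\qquad M_n\big((1+\tfrac1k)v_n\big)<\tfrac1k,\qquad M_{\xi_{k-1}}(v_n/2)<\tfrac12.
\]
Put $u_k=v_n$ and let $\xi_k\le n$ be a coordinate attaining the first of these maxima. Then
\[
 f_{\xi_k}\big((1-\tfrac1k)u_k\big)>1-\tfrac1k,\qquad f_{\xi_k}\big((1+\tfrac1k)u_k\big)<\tfrac1k.
\]
In particular $f_{\xi_k}(u_k/2)>1/2$, which forces $\xi_k>\xi_{k-1}$. As each $f_{\xi_k}$ is non-increasing, the last display shows that $(f_{\xi_k})_{k=1}^\infty$ has a cutoff with cutoff time $u_k$.
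\end{proof}

\begin{proof}[Proof of Theorem \ref{t-CK}]
Let $i\le n$. In the first case of (I), $A_nn-A_ii\ge A_1(n-i)$. In the second, $A_nn-A_ii\ge A(n-i)-2\sup_jj|A_j-A|$. Together with (II), this gives constants $a>0$ and $b$ such that $D_n-D_i\ge a(n-i)-b$, that is,
\[
 \tau_i\le e^{b-a(n-i)}\tau_n,\quad\forall 1\le i\le n.
\]
Taking $i=1$ shows that $\tau_n\ra\infty$, and summing over $i$ gives (\ref{eq-hyp}). As $\tau_n$ is eventually nondecreasing, $s_n=\tau_n$ for large $n$. Both conclusions now follow from Theorem \ref{t-main}, since in (1) we have $q_ns_n\sim q_nt_n/p_n$.
\end{proof}

\section{Consequences and an example}\label{s-ex}

In this section, we keep the notation of Theorem \ref{t-main} and discuss its hypothesis.

\subsection{Geometrically growing mixing times}

When consecutive terms of $\tau_n$ are separated, the two halves of Theorem \ref{t-CK} merge into an equivalence.

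\begin{cor}
If $\liminf_n\tau_{n+1}/\tau_n>1$, then $\FP$ has a cutoff if and only if $\Fc$ has a cutoff.
\end{cor}

\begin{proof}
Here (\ref{eq-hyp}) holds and $s_n=\tau_n$ for large $n$, so Theorem \ref{t-main}(1) gives one direction. Conversely, suppose that $\FP$ has a cutoff. By Lemma \ref{l-red}, $(M_n)$ has a cutoff with some cutoff time $v_n$, and (\ref{eq-level}) forces $v_n\sim s_n$. For $c>1$, $f_n(cv_n)\le M_n(cv_n)\ra0$. For $c<1$ close to $1$, we eventually have $cv_n>s_{n-1}$ and hence $M_{n-1}(cv_n)<1/2$. Since $M_n(cv_n)\ra1$, this gives $f_n(cv_n)\ra1$. Smaller values of $c$ follow by monotonicity.
\end{proof}

\begin{rem}\label{r-gen}
Theorem \ref{t-main} also contains the general form of Theorem \ref{t-CK} stated in \cite[Theorem 4.6]{CK18}. That result assumes that $s_n=\tau_n$ for large $n$ and that, for a certain $\rho\in(0,1)$,
\[
 \lim_{m\ra\infty}\limsup_{n\ra\infty}\sum_{i=1}^{n-m}\rho^{\tau_n/\tau_i}=0.
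\]
Besides the cutoff time $q_nt_n/p_n$, it makes two assertions about the product families built from subfamilies of $\mathcal{F}$ with their own weights. All of them have a cutoff if and only if $\Fc$ does, and none of them has a cutoff if and only if no subfamily of $\Fc$ does.

To recover this, choose $m$ such that the above sum is eventually below $\rho^2$. Its last term shows that
\begin{equation}\label{eq-double}
 \tau_{n-m}\le\tau_n/2\quad\text{for $n$ large enough}.
\end{equation}
Hence $\tau_n\ra\infty$, and summing over blocks of length $m$ gives $\tau_1+\cdots+\tau_n\le2m\tau_n+O(1)$. So every subfamily satisfies (\ref{eq-hyp}), and Theorem \ref{t-main} applies to it. This gives all the assertions except one: if $\Fc$ has no cutoff, we must find a product family without cutoff. In that case there are $c\ne1$ and a subsequence along which $f_n(c\tau_n)$ stays away from the limit required for a cutoff. By (\ref{eq-level}), cutoff times along any further subsequence would be asymptotic to $\tau_n$, so no further subsequence has a cutoff. Theorem \ref{t-main}(2), applied to this subfamily, finishes the argument.
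\end{rem}

\subsection{Products of two-state chains}

For nondecreasing $\tau_n\ra\infty$, the bound in (\ref{eq-hyp}) is exactly what Theorem \ref{t-main}(2) requires. The computation below is of a familiar type; compare \cite{BLY06} and \cite[Section 5.1]{CK18}.

\begin{ex}
Let $\tau_n>0$ be any nondecreasing sequence tending to infinity such that $(\tau_1+\cdots+\tau_n)/\tau_n$ is unbounded. Take $\mathcal{X}_n=\{0,1\}$, $K_n\equiv1/2$ and $p_n=1/\tau_n$. Then $d_{n,\TV}(t)=e^{-t}/2$, so $T_{n,\TV}(1/(2e))/p_n=\tau_n$ and no subfamily of $\Fc$ has a cutoff. We show that a subfamily of $\FP$ has one.

Let $h_n(t)$ be the maximum Hellinger distance of the $n$th chain in $\FP$ at time $q_nt$, and set $S_n(t)=\sum_{i=1}^ne^{-2t/\tau_i}$. By (\ref{eq-tensor}),
\[
 \left(1-h_n(t)^2\right)^2=\prod_{i=1}^n\frac{1+\sqrt{1-e^{-2t/\tau_i}}}{2}\in\left[1-\tfrac12S_n(t),\,e^{-S_n(t)/4}\right].
\]
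For $n\ge2$, define $v_n>0$ by $S_n(v_n)=1$. Since $\tau_i\le\tau_n$, the quantity $e^{-2(c-1)v_n/\tau_n}$ bounds $S_n(cv_n)$ from above when $c>1$ and from below when $c<1$. Hence $(h_n)$ has a cutoff along any subsequence on which $v_n/\tau_n\ra\infty$. Such a subsequence exists. Indeed, by the summation in Remark \ref{r-gen}, (\ref{eq-double}) fails for every $m$. So for each $m$ there are infinitely many $n$ with $\tau_{n-m}>\tau_n/2$, and for these $1=S_n(v_n)\ge me^{-4v_n/\tau_n}$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AKVZ26}
A. Avital, A. Kontorovich, R. Vershynin and G. Zou.
Total variation distance between product distributions: an analytic proxy.
arXiv:2609.21049, 2026.

\bibitem{BLY06}
J. Barrera, B. Lachaud and B. Ycart.
Cut-off for $n$-tuples of exponentially converging processes.
\emph{Stochastic Process. Appl.}, 116(10):1433--1446, 2006.

\bibitem{CK18}
G.-Y. Chen and T. Kumagai.
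Cutoffs for product chains.
\emph{Stochastic Process. Appl.}, 128:3840--3879, 2018. arXiv:1701.06665.

\bibitem{CK19}
G.-Y. Chen and T. Kumagai.
Products of random walks on finite groups with moderate growth.
\emph{Tohoku Math. J.}, 71:281--302, 2019. arXiv:1703.05466.

\bibitem{D96}
P. Diaconis.
The cutoff phenomenon in finite Markov chains.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 93(4):1659--1664, 1996.

\bibitem{K24}
A. Kontorovich.
On the tensorization of the variational distance.
arXiv:2409.10368, 2024.

\bibitem{L15}
H. Lacoin.
A product chain without cutoff.
\emph{Electron. Commun. Probab.}, 20:1--9, 2015.

\bibitem{LPW09}
D. A. Levin, Y. Peres and E. L. Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, Providence, RI, 2009.

\bibitem{Sh96}
A. N. Shiryaev.
\emph{Probability}, second edition.
Springer-Verlag, New York, 1996.

\bibitem{Y99}
B. Ycart.
Cutoff for samples of Markov chains.
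\emph{ESAIM Probab. Statist.}, 3:89--106, 1999.

\end{thebibliography}

\end{document}
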